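\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\g}{\mathfrak g}
\newcommand{\nn}{\mathfrak n}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nat}{\natural}
\newcommand{\OO}{\mathbb O}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Littlewood identities for root systems]{Littlewood identities for root systems and non-integrable characters of affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

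\begin{abstract}
We prove a Littlewood identity for the $q$-Whittaker polynomials of every reduced root system. It evaluates a sum over all dominant weights as a theta function divided by a product over the roots. For simply-laced root systems we prove a companion identity with a pure product side. These give manifestly positive formulas for Kac--Wakimoto characters at half-integral level. They also give, for each simply-laced Weyl group, a Rogers--Ramanujan identity for partitions whose parts are congruent to the degrees of the group modulo $h+2$. Finally, we obtain Littlewood-type formulas for an infinite family of simple modules of non-admissible level, and for four exceptional ones.
\end{abstract}

\maketitle

\section{Introduction}

The character of an integrable module of an affine Lie algebra is given by the Weyl--Kac formula as an alternating sum, in which the positivity of the coefficients is invisible. Bartlett and Warnaar \cite{BW} found that certain characters of types $\mathrm C_n^{(1)}$, $\mathrm A_{2n}^{(2)}$ and $\mathrm D_{n+1}^{(2)}$ are also sums of modified Hall--Littlewood polynomials, of the same shape as Littlewood's sums of Schur functions. Further identities of this kind, with many applications to Rogers--Ramanujan identities, are in \cite{GOW,RW}. See \cite{Han} for a recent approach through crystals.

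For a general root system the role of the modified Hall--Littlewood polynomials is played by the $q$-Whittaker polynomials $P_\la$, the Macdonald polynomials at $t=0$. Their coefficients lie in $\Z_{\ge0}[q]$, and in type $\mathrm A$ they are the images of the $Q'_{\la'}$ under the involution $\omega$. Cherednik and Feigin \cite{CF} expanded the level-one characters in this basis. Kato and Loktev \cite{KL} proved that the expansion is positive for integrable modules of any level.

All of these results concern integrable modules. For admissible modules one has the alternating formula of Kac and Wakimoto \cite{KW}, and for other modules in general only a formula in Kazhdan--Lusztig polynomials \cite{KT}. In this paper we show that Littlewood-type formulas persist in both situations, and that they are not confined to the classical root systems.

Let $R$ be a reduced root system with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_r$, root lattice $Q$, weight lattice $P$ and dominant weights $P_+$. Fix a rational $W$-invariant inner product, and put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $q_i=q_{\alpha_i}$. If $R$ is irreducible we give the short roots squared length $2$. For $\la\in P_+$ write
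\[
\la_i=\ip{\la}{\alpha_i^\vee},\qquad (q)_\la=\prod_{i=1}^r(q_i;q_i)_{\la_i}.
\]
We use the variant of Kostant's cascade \cite{Kostant} built on short roots. Take the highest short root of each component of $R$, pass to the roots orthogonal to these, and repeat. This produces mutually orthogonal roots $\theta_1,\theta_2,\dots$. Let $\la^0$ be the component of $\la$ orthogonal to all of them, and set
\[
e(\la)=\tfrac12\sum_j(\la,\theta_j)+(\la^0,\la^0).
\]

\begin{theorem}\label{T1}
For every reduced root system,
\begin{equation}\label{E1}
\sum_{\la\in P_+}q^{e(\la)}\frac{P_\la(x;q)}{(q)_\la}
=\frac{\sum_{\gamma\in P}q^{(\gamma,\gamma)}x^\gamma}
{\prod_{i=1}^r(q_i;q_i)_\infty\prod_{\alpha\in R}(q_\alpha x^\alpha;q_\alpha^2)_\infty}.
\end{equation}
\end{theorem}

For $\mathrm A_1$ this is the generating function of the Rogers--Szeg\H{o} polynomials at a special argument. For $\mathrm E_8$, in Bourbaki's labelling,
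\[
e(\la)=2\la_1+4\la_2+5\la_3+7\la_4+6\la_5+4\la_6+3\la_7+\la_8.
\]
This is the degree in which the representation $V(\la)$ occurs in the coordinate ring of the model nilpotent orbit \cite{AHV,McG}. Thus \eqref{E1} may be viewed as an affine form of the theorem that this ring contains each representation of $\mathrm E_8$ exactly once.

For the companion identity let $R$ be simply-laced and let $M=\bigoplus_j\Z\theta_j$. Let $i\mapsto i^*$ be the diagram automorphism given by $-w_0$, and put
\[
B_\la=\prod_{i=i^*}(q^2;q^2)_{\lfloor\la_i/2\rfloor}\prod_{i<i^*}(q;q)_{\la_i}.
\]

\begin{theorem}\label{T2}
For every simply-laced root system,
\begin{equation}\label{E2}
\sum_{\la\in M\cap P_+}q^{e(\la)}\frac{P_\la(x;q)}{B_\la}
=\frac1{(q;q^2)_\infty^r\prod_{\alpha\in R}(qx^\alpha;q^2)_\infty}.
\end{equation}
\end{theorem}

For classical root systems \eqref{E2} is closely related to the vanishing integrals and quadratic transformations of \cite{RV,Rains}, and we claim no novelty for it in type $\mathrm A$.

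Let $\g$ be simple and simply-laced with Coxeter number $h$, and let $L_k(\g)$ be the simple vacuum module of level $k$. We grade characters by conformal weight. If $h$ is even, the Kac--Wakimoto formula identifies the right side of \eqref{E1} with a sum of admissible characters of level $-h+(h+1)/2$, one supported on each coset of $Q$ in $P$. If $h$ is odd, the right side of \eqref{E2} is $\ch L_{-h/2}(\g)$. So in every simply-laced type we obtain a positive formula at the lowest admissible level with denominator $2$.

\begin{corollary}\label{C}
Let $R$ be irreducible and simply-laced, and let $d_1,\dots,d_r$ be the degrees of $W$. Writing $\la=\sum_j\mu_j\theta_j$,
\begin{equation}\label{E3}
\sum_{\la\in M\cap P_+}\frac{q^{\sum_j\mu_j(\mu_j+1)}}{B_\la}
=\prod_{i=1}^r\frac1{(q^{d_i};q^{h+2})_\infty}.
\end{equation}
\end{corollary}

For $\mathrm A_2$ this is the second Rogers--Ramanujan identity. For $\mathrm A_{2n}$ it is one of the Andrews--Gordon identities \cite{Andrews}, and for $\mathrm A_{2n-1}$ one of Bressoud's \cite{Bressoud}.

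Our last result leaves the admissible range. Let $(\g,k,s)$ be one of
\begin{equation}\label{list}
(\mathrm D_{2m},2-2m,m-1)\ \ (m\ge2),\quad
(\mathrm E_6,-3,1),\quad(\mathrm E_7,-4,1),\quad(\mathrm E_8,-6,1),\quad(\mathrm E_8,-10,2).
\end{equation}
Order the cascade so that $\theta_j=\epsilon_{2j-1}+\epsilon_{2j}$ for $j\le s$ in type $\mathrm D$. In all cases $\varpi_j=\theta_1+\dots+\theta_j$ is a fundamental weight for $j\le s$.

\begin{theorem}\label{T3}
For $(\g,k,s)$ as in \eqref{list}, with $\mu_{s+1}=0$,
\begin{equation}\label{E4}
\ch L_k(\g)=\sum_{\mu_1\ge\dots\ge\mu_s\ge0}
q^{\mu_1+\dots+\mu_s}\,
\frac{P_{\mu_1\theta_1+\dots+\mu_s\theta_s}(x;q)}{\prod_{j=1}^s(q;q)_{\mu_j-\mu_{j+1}}}.
\end{equation}
More precisely, $L_k(\g)$ has a filtration by $\g[t]$-submodules whose subquotients are dual global Weyl modules, one for each term of the sum.
\end{theorem}

In type $\mathrm D$ the sum is over partitions with even columns and at most $2m-2$ rows. The four cases with $s=1$ belong to the Deligne series \cite{AM}, and alternating formulas for them were proved in \cite{BKK}. For $s>1$ we know of no earlier formula free of signs.

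Section~\ref{S2} establishes two properties of $q$-Whittaker polynomials, a raising operator and a stable limit. These are combined in Section~\ref{S3} to prove Theorems~\ref{T1} and~\ref{T2} by induction along the cascade. Section~\ref{S4} treats the $q$-series consequences. In Section~\ref{S5} we prove Theorem~\ref{T3}, and Section~\ref{S6} has some concluding remarks.

\section{$q$-Whittaker polynomials}\label{S2}

\subsection{Preliminaries}
Unless stated otherwise, our series are formal series in a fractional power of $q$ whose coefficients are Laurent polynomials in $x$. We write $f=\sum_\nu f_\nu x^\nu$. Let
\[
\pi(f)=\sum_{w\in W}w\Big(\frac{f}{\prod_{\alpha>0}(1-x^{-\alpha})}\Big)
\]
be the Weyl symmetriser. Put
\begin{gather*}
J(q)=\prod_{i=1}^r(q_i;q_i)_\infty,\qquad
\Delta(x;q)=\prod_{\alpha>0}(1-x^{-\alpha})\prod_{\alpha\in R}(q_\alpha x^\alpha;q_\alpha)_\infty,\\
\Theta_C(x;q)=\sum_{\gamma\in C}q^{(\gamma,\gamma)/2}x^\gamma,
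\end{gather*}
where $C$ is a union of cosets of $Q$ in $P$. On $W$-invariants define the symmetric form
\[
\ip Ff=\frac{J(q)}{|W|}\CT\Big(F(x)f(x^{-1})\prod_{\alpha\in R}(x^\alpha;q_\alpha)_\infty\Big).
\]
By the Weyl integration formula, for any $g$,
\begin{equation}\label{weyl}
\ip F{\pi(g)}=J(q)\sum_\nu g_\nu\,(F\Delta)_\nu .
\end{equation}
The $q$-Whittaker polynomials $P_\la=P_\la(x;q)$ are $W$-invariant and unitriangular in the orbit sums with respect to the dominance order. They satisfy $\ip{P_\la}{P_\mu}=\delta_{\la\mu}(q)_\la$; see \cite{Mac00,CF}.

Let $R$ be irreducible with highest short root $\theta$. Then
\begin{equation}\label{pair}
(\alpha,\theta)>0,\ \alpha\ne\theta\quad\Longrightarrow\quad(\alpha,\theta)=(\alpha,\alpha)/2.
\end{equation}
The relevant affine root system has real roots $\alpha+n(\alpha,\alpha)\delta/2$ and additional simple root $\alpha_0=\delta-\theta$. Put $q=\mathrm e^{-\delta}$ for the moment. The reflection $s_0$ permutes the positive real roots other than $\alpha_0$, and it fixes $\mathrm e^{\Lambda_0}\Theta_C$. Hence the series $A=\Delta$ (for $\ell=0$) and $A=\Theta_C\Delta$ (for $\ell=1$) satisfy
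\begin{equation}\label{anti}
A_{s_\theta\nu+(\ell+1)\theta}=-q^{\ell+1-(\nu,\theta)}A_\nu .
\end{equation}

\subsection{A raising operator}
Let $Tx^\nu=q^{-(\nu,\theta)}x^\nu$. The operator in \eqref{up} below is an analogue, for the root $\theta$, of the $q$-Bernstein operators used in \cite{BW}. Raising operators of this kind also occur in \cite{CF,DFK}.

\begin{lemma}\label{raise}
Let $\la\in P_+$. Put $c_\la=(q)_\la/(q)_{\la-\theta}$ if $\la-\theta$ is dominant, and $c_\la=0$ otherwise. Then
\begin{align}
\pi(x^\theta TP_\la)&=q^{-(\la,\theta)}(P_{\la+\theta}-qP_\la),\label{up}\\
\pi(TP_\la)&=q^{-(\la,\theta)}(P_\la-qc_\la P_{\la-\theta}).\label{down}
\end{align}
\end{lemma}

\begin{proof}
With $q=\mathrm e^{\delta}$, the Demazure operator for $\alpha_0$ at level $\ell$ acts on a $W$-invariant $f$ by
\[
D_\ell f=\frac{f-(x^\theta/q)^{\ell+1}Tf}{1-x^\theta/q}.
\]
The operator $\pi D_0$ sends $f$ to
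\[
f+\sum_{\gamma\in W\theta}\frac{f(q^\gamma x)-f(x)}{\prod_{(\alpha,\gamma)>0}(x^\alpha;q_\alpha)_{\ip\gamma{\alpha^\vee}}}.
\]
This is Macdonald's quasi-minuscule operator at $t=0$ \cite{Mac00}, so
\[
\pi D_0P_\la=q^{-(\la,\theta)}P_\la.
\]

By the theorem of Sanderson and Ion \cite{San,Ion}, $\mathrm e^{\Lambda_0}q^{-(\la,\la)/2}P_\la$ is the character of the level-one Demazure module with extremal weight $t_{w_0\la}\Lambda_0$. Now $t_{w_0(\la+\theta)}=s_\theta s_0\,t_{w_0\la}$, and the lengths add. The Demazure character formula expresses the character for $\la+\theta$ through the operators for $s_\theta$ and $s_0$. That character is $W$-invariant, so we may replace the first operator by $\pi$. This gives
\[
\pi D_1P_\la=q^{-(\la,\theta)-1}P_{\la+\theta}.
\]
Since $q(D_1-D_0)=x^\theta T$, we obtain \eqref{up}.

Next let $f$ and $g$ be $W$-invariant. Use \eqref{weyl}, replace $(\nu,\mu)$ by $(s_\theta\nu,s_\theta\mu)$, and apply \eqref{anti} with $\ell=0$. This yields
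\[
\ip g{\pi(x^\theta Tf)}
=J\sum_{\nu,\mu}f_\nu g_\mu q^{-(\nu,\theta)}\Delta_{\nu-\mu+\theta}
=-qJ\sum_{\nu,\mu}f_\nu g_\mu q^{(\mu,\theta)}\Delta_{\nu-\mu}.
\]
The last expression is $-q\ip{\bar f}{\pi(T\bar g)}$, where $\bar f(x)=f(x^{-1})$. On invariants the bar is the diagram automorphism $-w_0$, which fixes $\theta$ and preserves the form. So the expression equals $-q\ip f{\pi(Tg)}$. Therefore \eqref{down} is the adjoint of \eqref{up}.
\end{proof}

\subsection{A stable limit}
Let $R^\nat$ be the subsystem of roots orthogonal to $\theta$. Its simple roots are the $\alpha_i$ orthogonal to $\theta$, and objects attached to it carry a $\nat$. Write $\la^\perp$ for the projection of $\la$ to $\theta^\perp$, and $\la^\nat$ for its projection to the span of $R^\nat$. For $\beta\in Q$ we call $(\beta,\theta)$ the depth of $x^{\la-\beta}$.

\begin{lemma}\label{stable}
For $\la\in P_+$,
\[
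\lim_{n\to\infty}x^{-nθ}P_{\la+n\theta}
=\frac{x^{\la-\la^\nat}P^\nat_{\la^\nat}(x;q)}{\prod_{(\alpha,\theta)>0}(x^{-\alpha};q_\alpha)_\infty}.
\]
That is, for all $K$ and $B$, the two sides agree modulo $q^K$ in depths at most $B$ once $n$ is large.
\end{lemma}

\begin{proof}
Call the right side $F$, and let $H_n=x^{-n\theta}P_{\la+n\theta}-F$. Then $H_n$ is $W^\nat$-invariant and involves only exponents $\la-\beta$ with $\beta>0$.

Suppose that $\beta>0$, that $\la-\beta$ is dominant for $R^\nat$, and that $(\beta,\theta)\le B$. For large $n$, depending only on $B$, the weight $\la+n\theta-\beta$ is dominant. By \eqref{weyl} and orthogonality, $x^{\la-\beta}$ then has coefficient zero in $x^{-n\theta}P_{\la+n\theta}\Delta$. It also has coefficient zero in
\[
F\Delta=x^{\la-\la^\nat}P^\nat_{\la^\nat}\Delta^\nat\prod_{(\alpha,\theta)>0}(q_\alpha x^\alpha;q_\alpha)_\infty.
\]
Indeed, this series has no terms of positive depth, and in depth zero orthogonality for $R^\nat$ applies. So $(H_n\Delta)_{\la-\beta}=0$.

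Now assume the lemma for $K$ and all $B$; the case $K=0$ is trivial. Modulo $q^{K+1}$, in depths at most $B$ and for large $n$, we have $H_n\Delta\equiv H_n\prod_{\alpha>0}(1-x^{-\alpha})$. Suppose $H_n$ were nonzero modulo $q^{K+1}$ in these depths. A maximal exponent occurring there would be dominant for $R^\nat$, and would survive in this product. This contradicts the previous paragraph.
\end{proof}

\section{Proof of the Littlewood identities}\label{S3}

We prove \eqref{E1} for one coset $C$ of $Q$ at a time, and we use induction on the rank. Both theorems are trivial in rank zero and multiplicative over the components of $R$. Rescaling the inner product on a component only replaces $q$ by a power. So let $R$ be irreducible. Put
\[
\Pi=\prod_{\alpha\in R}(q_\alpha x^\alpha;q_\alpha^2)_\infty,\qquad
G=\frac{N}{J(q)\,\Pi},\qquad
N=\begin{cases}\Theta_C(x;q^2)&\text{if }\ell=1,\\ J(q^2)&\text{if }\ell=0.\end{cases}
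\]
For $\ell=0$ we take $C=Q$. Thus $G$ is the $C$-part of the right side of \eqref{E1} for $\ell=1$, and the right side of \eqref{E2} for $\ell=0$. Expand
\[
G=\sum_{\la\in C\cap P_+}b_\la\frac{P_\la}{(q)_\la},\qquad b_\la=\ip G{P_\la},
\]
and set $\beta_\la=q^{-(\la,\theta)/2}b_\la$. We first determine how $\beta_\la$ changes in the direction of $\theta$, and then its limit in that direction.

\subsection{The recurrence}

\begin{proposition}\label{rec}
For $\la\in C\cap P_+$,
\[
\beta_{\la+\theta}=\begin{cases}\beta_\la&\text{if }\ell=1,\\
(1-q)\beta_\la+qc_\la\beta_{\la-\theta}&\text{if }\ell=0.\end{cases}
\]
\end{proposition}

\begin{proof}
Since $\Delta(x;q)=\Pi\,\Delta(x;q^2)$, equation \eqref{weyl} reads
\begin{equation}\label{pairG}
\ip G{\pi(g)}=\sum_\nu g_\nu A_\nu,\qquad A=N\Delta(x;q^2).
\end{equation}
The series $A$ satisfies \eqref{anti} with $q$ replaced by $q^2$. Let $f$ be $W$-invariant.

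If $\ell=1$ then $A_{s_\theta\nu+\theta}=-q^{-2(\nu,\theta)}A_{\nu+\theta}$. The terms for $\nu$ and $s_\theta\nu$ therefore cancel in
\[
\ip G{\pi(x^\theta Tf)}=\sum_\nu f_\nu q^{-(\nu,\theta)}A_{\nu+\theta}.
\]
Taking $f=P_\la$ and using \eqref{up} gives $b_{\la+\theta}=qb_\la$.

If $\ell=0$ then $A_{s_\theta\nu}=-q^{-2-2(\nu,\theta)}A_{\nu+\theta}$, and the same substitution gives
\[
\ip G{\pi(x^\theta Tf)}+q^2\ip G{\pi(Tf)}=0.
\]
By Lemma~\ref{raise} this says that $b_{\la+\theta}-qb_\la+q^2(b_\la-qc_\la b_{\la-\theta})=0$.
\end{proof}

In both cases the limit $\beta^\infty_\la=\lim_{n\to\infty}\beta_{\la+n\theta}$ exists $q$-adically. For $\ell=0$ this follows from
\[
\beta_{\la+\theta}-\beta_\la=-q(\beta_\la-\beta_{\la-\theta})-q(1-c_\la)\beta_{\la-\theta},
\]
because $c_{\la+n\theta}\to1$.

\subsection{The residue}
Substitute $x^\nu=q^{-(\nu,\theta)/2}y^\nu$. By ``setting $y^\theta=1$'' we mean replacing each $y^\nu$ by $y^{\nu^\perp}$. Let $N^\flat(y)$ be the result of these two operations on $N$. Let
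\[
\psi=\sum_{n\ge0}q^{n(n+1)/2}=\frac{(q^2;q^2)_\infty^2}{(q;q)_\infty}.
\]
Projection identifies $C/\Z\theta$ with a subset $C^\perp$ of $\theta^\perp$. The classes of dominant weights correspond to the elements of $C^\perp$ that are dominant for $R^\nat$.

\begin{proposition}\label{res}
With the sum taken over $C\cap P_+$ modulo $\Z\theta$,
\begin{equation}\label{resid}
\sum_\la\beta^\infty_\la\,y^{\la^\perp-\la^\nat}\frac{P^\nat_{\la^\nat}(y;q)}{(q)_{\la^\nat}}
=\frac{N^\flat(y)}{\psi\,J^\nat(q)\,\Pi^\nat(y)}.
\end{equation}
\end{proposition}

\begin{proof}
For each $\nu\in C$ we compute the limit, as $n\to\infty$, of the coefficient of $y^{\nu+n\theta}$ in $G$. We record these limits as the coefficients of $y^{\nu^\perp}$ in a series $G^\flat$, and we do the computation in two ways.

First use the product. By \eqref{pair}, the only factor of $\Pi$ that does not carry a positive power of $q$ after the substitution is $1-y^\theta$. Hence $G^\flat$ is $(1-y^\theta)G$ at $y^\theta=1$. The roots $\pm\theta$ contribute $(q^2;q^2)_\infty^2$ to the denominator. Let $U$ be the set of roots $\alpha\ne\theta$ with $(\alpha,\theta)>0$. The roots in $\pm U$ contribute
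\[
\prod_{\alpha\in U}(q_\alpha^{1/2}y^\alpha;q_\alpha^2)_\infty(q_\alpha^{3/2}y^{-\alpha};q_\alpha^2)_\infty
=\prod_{\alpha\in U}(q_\alpha^{1/2}y^{-\alpha};q_\alpha)_\infty=:Z.
\]
Here we used that $\alpha\mapsto-s_\theta\alpha$ permutes $U$ and changes the sign of $\alpha^\perp$. Thus
\begin{equation}\label{way1}
G^\flat=\frac{N^\flat}{J(q)\,(q^2;q^2)_\infty^2\,Z\,\Pi^\nat}.
\end{equation}

Now use the expansion in the $P_\mu$. To take limits term by term we need an estimate. Let $v$ be a dominant real weight with $(\alpha,v)\le(\alpha,\alpha)/2$ for all $\alpha\in R$. Every monomial $q^mx^\nu$ of $G$ then has $m\ge(\nu,v)-(v,v)/4$. The orbit sum of a dominant $\nu$ is a $\Z[q]$-combination of the $P_\mu$ with $\mu\le\nu$. It follows that $b_\mu$ has $q$-order at least $(\mu,v)-(v,v)/4$.

For a small fixed $\varepsilon>0$ we may take $v=\theta/2+\varepsilon\mu^\perp/|\mu^\perp|$, or $v=\theta/2$ if $\mu^\perp=0$. So the order of $\beta_\mu$ is at least $\varepsilon|\mu^\perp|$ minus a constant. Moreover, $\mu$ contributes to $y^{\nu+n\theta}$ only if $\mu\ge\nu+n\theta$, and it does so with the additional factor $q^{(\mu-\nu-n\theta,\theta)/2}$. Modulo any power of $q$, therefore, only a fixed finite set of values of $\mu-n\theta$ matters.

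We may now apply Lemma~\ref{stable}. Its denominator becomes $(q;q)_\infty Z$, while $(q)_{\la+n\theta}$ tends to $(q)_{\la^\nat}J(q)/J^\nat(q)$. Hence $G^\flat$ is the left side of \eqref{resid} multiplied by
\[
\frac{J^\nat(q)}{J(q)\,(q;q)_\infty Z}.
\]
Comparison with \eqref{way1} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Let $\ell=1$. Write $\gamma\in C$ as $\gamma^\perp+j\theta/2$ with $j=(\gamma,\theta)$. For fixed $\gamma^\perp$ the integer $j$ runs through one parity class, and
\[
q^{(\gamma,\gamma)}x^\gamma=q^{(\gamma^\perp,\gamma^\perp)+j(j-1)/2}\,y^\gamma.
\]
The sum of $q^{j(j-1)/2}$ over either parity class is $\psi$. So the right side of \eqref{resid} is
\[
\frac1{J^\nat(q)\,\Pi^\nat(y)}\sum_{\gamma\in C^\perp}q^{(\gamma,\gamma)}y^\gamma .
\]
The set $C^\perp$ is a union of cosets of $Q^\nat$, and $\gamma-\gamma^\nat$ is constant on each of them. We apply the theorem for $R^\nat$ to each coset and compare coefficients. Together with Proposition~\ref{rec} this gives
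\[
\beta_\la=\beta_\la^\infty=q^{|\la^\perp-\la^\nat|^2+e^\nat(\la^\nat)}.
\]
By the definition of the cascade, $e(\la)=\frac12(\la,\theta)+|\la^\perp-\la^\nat|^2+e^\nat(\la^\nat)$. Hence $b_\la=q^{e(\la)}$. \qed

\subsection{Proof of Theorem~\ref{T2}}
Let $\ell=0$, with $R$ simply-laced. Consider a string $\la,\la+\theta,\dots$ of dominant weights in $Q$ with $\la-\theta$ not dominant. By Proposition~\ref{rec}, $\beta_{\la+n\theta}=f_n\beta_\la$, where
\[
f_0=1,\qquad f_{n+1}=(1-q)f_n+qc_{\la+n\theta}f_{n-1}.
\]
The limit $f_\infty$ has constant term $1$.

Put $a=r-\operatorname{rank}R^\nat$. The right side of \eqref{resid} is the right side of \eqref{E2} for $R^\nat$, multiplied by
\[
\frac{(q^2;q^2)_\infty^a}{\psi}=\begin{cases}(q;q^2)_\infty&\text{if }a=1,\\(q;q)_\infty&\text{if }a=2.\end{cases}
\]
By induction the string contributes only if $\la^\perp\in M^\nat$. For $\la\in Q$ this is equivalent to $\la\in M$, and it implies $\la_i=\la_{i^*}$ for all $i$. For such a string there are three cases, and in each the recurrence is solved as follows.
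\[
\begin{array}{c|c|c|c|c}
R&a&\theta&c_{\la+n\theta}&f_n\\\hline
\mathrm D_r,\ \mathrm E_r&1&\omega_i&1-q^n&(q;q^2)_{\lceil n/2\rceil}\\
\mathrm A_1&1&2\omega_1&(1-q^{2n})(1-q^{2n-1})&(q;q^2)_n\\
\mathrm A_r\ (r\ge2)&2&\omega_1+\omega_r&(1-q^n)^2&(q;q)_n
\end{array}
\]
In each case $f_\infty=(q^2;q^2)_\infty^a/\psi$. It follows that $\beta_\la=b^\nat_{\la^\nat}$, and so
\[
b_{\la+n\theta}=q^{(\la+n\theta,\theta)/2}f_n\,b^\nat_{\la^\nat}.
\]
Dividing $f_n$ by the factors of $(q)_{\la+n\theta}$ at the nodes outside $R^\nat$ gives, respectively,
\[
\frac1{(q^2;q^2)_{\lfloor n/2\rfloor}},\qquad\frac1{(q^2;q^2)_n},\qquad\frac1{(q;q)_n}.
\]
These are the corresponding factors of $1/B_{\la+n\theta}$. Finally $w_0=s_\theta w_0^\nat$, so the involution $i\mapsto i^*$ restricts to that of $R^\nat$. \qed

\section{Rogers--Ramanujan and eta-function identities}\label{S4}

\begin{proof}[Proof of Corollary~\ref{C}]
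The level-one expansion of \cite{CF} is
\[
\frac{\Theta_P(x;q)}{J(q)}=\sum_{\la\in P_+}q^{(\la,\la)/2}\frac{P_\la}{(q)_\la}.
\]
Pair it with \eqref{E2}. For $\la=\sum_j\mu_j\theta_j$ we have $e(\la)+(\la,\la)/2=\sum_j\mu_j(\mu_j+1)$. By \eqref{pairG}, the left side of \eqref{E3} therefore equals
\[
\frac1{(q;q)_\infty^r}\sum_\nu q^{(\nu,\nu)/2}A_\nu,\qquad A=J(q^2)\Delta(x;q^2).
\]
By Macdonald's identity \cite{Mac72}, the series $J(p)\Delta(x;p)$ consists of terms $\pm p^mx^\nu$ with $hm=(\nu,\nu)/2+(\nu,\rho)$. For such terms
\[
2m+(\nu,\nu)/2=(h+2)m-(\nu,\rho).
\]
So the sum over $\nu$ is $J(p)\Delta(x;p)$ evaluated at $p=q^{h+2}$ and $x^\nu=q^{-(\nu,\rho)}$, namely
\[
(q^{h+2};q^{h+2})_\infty^r\prod_{\alpha>0}(q^{\hgt\alpha},q^{h+2-\hgt\alpha};q^{h+2})_\infty .
\]
The number of roots of height $j\ge1$ is the number of exponents $d_i-1$ that are at least $j$, and the exponents are symmetric under $m\mapsto h-m$. For $0<j<h+2$, the number of positive roots of height $j$ plus the number of height $h+2-j$ is therefore $r-\#\{i:d_i=j\}$. Division by $(q;q)_\infty^r$ gives \eqref{E3}.
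\end{proof}

For $\mathrm E_6$ the corollary states that
\begin{multline*}
\sum\frac{q^{\sum_{j=1}^4\mu_j(\mu_j+1)}}
{(q^2;q^2)_{\lfloor(\mu_1-\mu_2-\mu_3-\mu_4)/2\rfloor}(q;q)_{\mu_2-\mu_3}(q;q)_{\mu_3-\mu_4}(q^2;q^2)_{\mu_4}}\\
=\frac1{(q^2,q^5,q^6,q^8,q^9,q^{12};q^{14})_\infty},
\end{multline*}
summed over integers with $\mu_2\ge\mu_3\ge\mu_4\ge0$ and $\mu_1\ge\mu_2+\mu_3+\mu_4$.

Setting $x=1$ in the two theorems gives positive expansions of modular functions. Let $q=\mathrm e^{2\pi\mathrm i\tau}$. For simply-laced $\g$, equation \eqref{E2} becomes
\[
\Big(\frac{\eta(2\tau)}{\eta(\tau)}\Big)^{\dim\g}
=q^{\dim\g/24}\sum_{\la\in M\cap P_+}q^{e(\la)}\frac{P_\la(1;q)}{B_\la}.
\]
For $\mathrm E_8$, equation \eqref{E1} becomes
\[
\frac{E_4(2\tau)\,\eta(2\tau)^{240}}{\eta(\tau)^{248}}
=q^{29/3}\sum_{\la\in P_+}q^{e(\la)}\frac{P_\la(1;q)}{(q)_\la}.
\]

\section{Non-admissible modules}\label{S5}

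Fix $(\g,k,s)$ from \eqref{list}, and regard $L=L_k(\g)$ as a simple vertex algebra. We write $x_n$ for the action of $x\otimes t^n$, and $\partial$ for the translation operator. Let $\Gamma$ be the monoid generated by $\varpi_1,\dots,\varpi_s$. For $\la=\sum_j\mu_j\theta_j\in\Gamma$ we have $e(\la)=\sum_j\mu_j$, and \eqref{E4} says that
\[
\ch L=\sum_{\la\in\Gamma}q^{e(\la)}\frac{P_\la}{(q)_\la}.
\]
We have no closed formula for the character to start from. Instead we bound it from above using geometry, and show that the bound is attained using the Andrews--Gordon identities.

\subsection{Weyl modules}
Let $\nn\subset\g$ be spanned by the positive root vectors, and let $\hh$ be the Cartan subalgebra. The global Weyl module $W(\la)$ is the universal $\g$-integrable $\g[t]$-module generated by a vector $w_\la$ of weight $\la$ that is killed by $\nn[t]$. Let $V=L_1(\g)$ be the lattice vertex algebra of $Q$. We use three known facts.
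\begin{enumerate}
\item[(W1)] We have $\ch W(\la)=P_\la/(q)_\la$, and the weight space of weight $\la$ has character $1/(q)_\la$ \cite{FL,CI}.
\item[(W2)] The map $W(\la+\mu)\to W(\la)\otimes W(\mu)$ with $w_{\la+\mu}\mapsto w_\la\otimes w_\mu$ is injective \cite{Kato}.
\item[(W3)] Let $\la=\omega_i\in Q$, and let $z$ be the endomorphism of $W(\la)$ with $zw_\la=(\alpha_i^\vee\otimes t)w_\la$. The map $W(\la)\to V$ with $w_\la\mapsto\mathrm e^\la$ has kernel $zW(\la)$ \cite{FL}.
\end{enumerate}
For a graded $\g[t]$-module $N$, let $N^\vee$ be its graded dual, twisted by the Chevalley involution so as to have the same character. Call a nonzero weight vector \emph{extreme} if it is killed by $\nn[t]$ and by $t\hh[t]$.

Following \cite{CI,KL}, enumerate $P_+$ compatibly with the dominance order. Filter $L$ by the largest $\g[t]$-submodules whose dominant weights lie in the successive initial segments. The filtration is exhaustive. Let $Y(\la)$ be the dual of the subquotient at $\la$.

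That subquotient has no nonzero submodule missing the weight $\la$. Its weight space of weight $\la$ consists of the $\nn[t]$-invariant vectors of that weight in $L$. By Nakayama's lemma, $Y(\la)$ is therefore generated by vectors dual to the extreme vectors of weight $\la$, and each generator generates a quotient of $W(\la)$.

The same applies to $V$. Its only extreme vector of weight $\la$ is $\mathrm e^\la$, up to a scalar. So (W1) gives the coefficientwise bound
\begin{equation}\label{Vbound}
\ch\Hom_{\g[t]}(W(\la),V)\le\frac{q^{(\la,\la)/2}}{(q)_\la}.
\end{equation}

\subsection{The upper bound}
Let $\OO$ be the nilpotent orbit of $e_{\theta_1}+\dots+e_{\theta_s}$. It has a dense Borel orbit, and $\CC[\OO]=\bigoplus_{\la\in\Gamma}V(\la)$ with $V(\la)$ in degree $e(\la)$ \cite{McG,Pan}. Let $X\subset\g^*\cong\g$ be the spectrum of Zhu's algebra $L/C_2(L)$.

\begin{lemma}\label{geom}
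The scheme $X$ has underlying set $\overline\OO$ and is reduced along $\OO$.
\end{lemma}

\begin{proof}
Let $f$ be a minimal nilpotent element, with Slodowy slice $S$. The Drinfeld--Sokolov reduction of $L$ at $f$ is the simple minimal $W$-algebra \cite{Ara05}. The spectrum of its $C_2$-algebra is the scheme $X\cap S$ \cite{Ara15}.

By \cite{AKMPP} this $W$-algebra is $\CC$ when $s=1$. Otherwise it is the affine vertex algebra $L'=L_{k'}(\g')$ generated by its currents. Here $(\g',k')$ is $(\mathrm D_{2m-2},4-2m)$ in type $\mathrm D$ and $(\mathrm E_7,-4)$ in type $\mathrm E$. So $L'$ is again in \eqref{list}, with $s$ lowered by one, and we use induction.

The coordinates on $S$ have degrees $1$, $3/2$ and $2$. On $X\cap S$, those of degree $3/2$ vanish, as do those of degree $1$ complementary to $\g'$. The coordinate of degree $2$ is a $\g'$-invariant quadratic function, so it vanishes at nilpotent points. Thus $X\cap S$ has underlying set $f+\overline{\OO'}$ and is reduced along $f+\OO'\subset\OO$, where $\OO'=0$ if $s=1$.

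Every nonzero point of $X$ has a scalar multiple that is conjugate into $S$. Moreover, the action map from the product of the adjoint group with $S$ to $\g$ is smooth. The lemma follows.
\end{proof}

\begin{proposition}\label{upper}
Let $v\in L$ be a homogeneous extreme vector of weight $\la$. Then $\la\in\Gamma$, the conformal weight of $v$ is $e(\la)$, and the image of $v$ in $\CC[X]$ is nonzero on $\OO$. Up to a scalar there is at most one extreme vector of each weight.
\end{proposition}

\begin{proof}
Let $\deg$ be the Poincar\'e--Birkhoff--Witt degree on $L$. The algebra $\operatorname{gr}L$ is a quotient of the ring of functions on the arc space of $X$. It contains $\CC[X]$, and $\g[t]$ acts on it by derivations. Choose $a\in L$ of conformal weight $d$ whose symbol $\bar a\in\CC[X]$ vanishes on $\overline\OO\setminus\OO$ but not on $\OO$.

By Lemma~\ref{geom}, $(\operatorname{gr}L)[\bar a^{-1}]$ is a nonzero quotient of the ring of functions on the arc space of the open set $\OO_{\bar a}$. The kernel is stable under $\g[t]$. The vector fields of $\g[t]$ span the tangent spaces of every jet scheme of $\OO_{\bar a}$, and these schemes are smooth and connected. So the kernel is zero.

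Put $\mathsf a=a_{(-1)}$ and define
\[
\ord v=\lim_{N\to\infty}\big(\deg(\mathsf a^Nv)-Nd\big)\in\Z\cup\{-\infty\}.
\]
The sequence is non-increasing. If its limit is finite, then the symbol of $\mathsf a^Nv$ divided by $\bar a^N$ is, for large $N$, a well-defined nonzero element $\sigma(v)$ of $(\operatorname{gr}L)[\bar a^{-1}]$.

Consider the expansion
\[
\mathsf a^Nx_nv=\sum_{j=0}^N\binom Nj\big((\operatorname{ad}\mathsf a)^jx_n\big)\,\mathsf a^{N-j}v .
\]
By the commutator formula, $(\operatorname{ad}\mathsf a)^jx_n$ raises degrees by at most $j(d-1)+1$. Let $p\ge\ord v$ be an integer. For large $N$ every term with $j\ge2$ has degree less than $p+Nd$. For the boundedly many small values of $N-j$, this holds because $j$ is large. The terms with $j=0,1$ show that $\ord(x_nv)\le p+1$ for all $n$. For $n\ge0$ they show that $\ord(x_nv)\le p$. When $p=\ord v$ they also show, by the Leibniz rule, that the symbol of $x_nv$ in order $p$ is $x_n\sigma(v)$.

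The vectors of order $-\infty$ thus form a submodule of $L$. It does not contain the vacuum, since $\bar a$ is not nilpotent. As $L$ is simple, this submodule is zero.

Now let $v$ be extreme. Then $\sigma(v)$ is a nonzero rational function on some jet scheme of $\OO$, killed by $\nn[t]$ and $t\hh[t]$. Over the dense Borel orbit, the group of Borel jets with constant term $1$ is transitive on the fibres of the projection to $\OO$. So $\sigma(v)$ comes from a Borel semi-invariant rational function of weight $\la$ on $\OO$.

Such a function is a ratio of highest weight vectors of $\CC[\OO]$. Hence $\la\in\Z\Gamma\cap P_+=\Gamma$, and $\sigma(v)$ is a multiple of the highest weight vector of $V(\la)\subset\CC[\OO]$. The conformal weight and the order of $v$ are therefore both equal to $e(\la)$. Since $\deg v$ lies between these two numbers, $\sigma(v)$ is the ordinary symbol of $v$. Finally, if there were two independent extreme vectors of weight $\la$, a nonzero combination of them would have smaller order. This is impossible.
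\end{proof}

So $Y(\la)=0$ for $\la\notin\Gamma$. For $\la\in\Gamma$, the module $Y(\la)$ is a quotient of $W(\la)$ with generator in degree $e(\la)$.

Let $L_{\le\la}$ be the largest $\g[t]$-submodule of $L$ with all weights $\le\la$. If an extreme vector of weight $\la$ exists, then the dual functional defines a map
\[
\phi_\la\colon W(\la)\to(L_{\le\la})^\vee.
\]
Call $\la$ \emph{full} if $\phi_\la$ exists and is injective. In that case $Y(\la)\cong W(\la)$ for any enumeration, because $\phi_\la$ factors through $Y(\la)$. By (W1), Theorem~\ref{T3} follows once we know that every $\la\in\Gamma$ is full.

\subsection{Reduction to fundamental weights}

\begin{proposition}\label{mult}
If $\varpi_1,\dots,\varpi_s$ are full, then so is every $\la\in\Gamma$.
\end{proposition}

\begin{proof}
Let $v_j$ be the extreme vector of weight $\varpi_j$, and put $N_j=L_{\le\varpi_j}$. By (W1), the weight space of weight $\varpi_j$ in $N_j$ is spanned by the $\partial^nv_j$.

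The fields of the $v_j$ commute. Otherwise take the largest $p\ge0$ with $(v_i)_{(p)}v_j\ne0$. This vector is extreme and has conformal weight less than $e(\varpi_i+\varpi_j)$, contrary to Proposition~\ref{upper}.

Write $\la=\varpi_{j_1}+\dots+\varpi_{j_n}$. The normally ordered product of $v_{j_1},\dots,v_{j_n}$ is extreme, and it is nonzero because its symbol is nonzero on $\OO$. So $\phi_\la$ exists. Let $S\subset L_{\le\la}$ be the span of the vectors
\[
a^1_{(p_1)}\cdots a^n_{(p_n)}|0\rangle,\qquad a^i\in N_{j_i}.
\]
Let $S_+$ be the span of those with some $p_i\ge0$. The formula
\[
[x_m,a_{(p)}]=\sum_{i=0}^m\binom mi(x_ia)_{(p+m-i)}\qquad(m\ge0)
\]
shows that $S$ and $S_+$ are $\g[t]$-submodules. It also shows that taking all $p_i=-1$ defines a $\g[t]$-linear map $\bigotimes_iN_{j_i}\to S/S_+$.

By commutativity, $S_+$ has no vector of weight $\la$. So the image of $\phi_\la$ annihilates $S_+$, and we obtain a map
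\[
W(\la)\to\bigotimes_iN_{j_i}^\vee
\]
that factors through $\phi_\la$. It sends $w_\la$ to a nonzero multiple of $\bigotimes_i\phi_{\varpi_{j_i}}(w_{\varpi_{j_i}})$, the only vector of that weight and degree. By (W2) and the hypothesis it is injective. Hence so is $\phi_\la$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Consider the coset algebra $\mathcal C=(L\otimes V)^{\g[t]}$. By the construction of \cite{GKO} it contains a Virasoro vector whose zero mode gives the grading. With $\kappa=k+h$, the central charge is
\[
\operatorname{rank}\g-\frac{h\dim\g}{\kappa(\kappa+1)}.
\]
For each entry of \eqref{list} this equals $1-3(2s+1)^2/(2s+3)$, the central charge of the $(2,2s+3)$ minimal model. The Virasoro submodule generated by the vacuum maps onto the irreducible vacuum module, whose character is a well-known product. Thus, coefficientwise,
\begin{equation}\label{low}
\ch\mathcal C\ge\prod_{\substack{n\ge1\\ n\not\equiv0,\pm1\ (\mathrm{mod}\ 2s+3)}}\frac1{1-q^n}.
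\end{equation}

On the other hand, taking invariants is left exact. The filtration of $L$ and the bound \eqref{Vbound} therefore give
\begin{equation}\label{high}
\ch\mathcal C\le\sum_{\la\in\Gamma}\ch\Hom_{\g[t]}(Y(\la),V)
\le\sum_{\mu_1\ge\dots\ge\mu_s\ge0}\frac{q^{\sum_j\mu_j(\mu_j+1)}}{\prod_j(q;q)_{\mu_j-\mu_{j+1}}}.
\end{equation}
By the Andrews--Gordon identity, which is \eqref{E3} for $\mathrm A_{2s}$, the right sides of \eqref{low} and \eqref{high} are equal. So every inequality is an equality. In particular, for each $\la\in\Gamma$ and every enumeration, $Y(\la)$ is nonzero and the map $W(\la)\to V$ with $w_\la\mapsto\mathrm e^\la$ factors through $Y(\la)$.

Let $\la=\varpi_j$, and choose the enumeration so that the weights $\le\la$ come first. Then $Y(\la)$ is the image of $\phi_\la$. By (W3), the kernel $K$ of $\phi_\la$ lies in $zW(\la)$.

Let $D$ be the operator on $W(\la)$ with $Dw_\la=0$ and $[D,x_n]=nx_{n-1}$. It is locally nilpotent and satisfies $[D,z]=1$. The submodule $L_{\le\la}$ is stable under $\partial$, and $\phi_\la$ intertwines $D$ with the transpose of $\partial$. So $K$ is stable under $D$.

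Suppose that $K\ne0$. A nonzero element of $K$ of least degree has the form $zu$ with $D(zu)=0$. Applying $D^n$ gives
\[
(n+1)D^nu+zD^{n+1}u=0\qquad(n\ge0).
\]
This fails for the largest $n$ with $D^nu\ne0$. Hence $K=0$, and $\varpi_j$ is full. Proposition~\ref{mult} completes the proof. \qed

\section{Concluding remarks}\label{S6}

The residue in Proposition~\ref{res} is the effect on characters of the minimal Drinfeld--Sokolov reduction. So the proofs in Sections~\ref{S3} and~\ref{S5} descend the cascade in the same way. For $s=1$, the link between the Deligne series and the $(2,5)$ minimal model also appears in work of Kawasetsu \cite{Kaw}.

Our results cover particular levels only. At higher admissible levels with denominator $2$, the argument of Proposition~\ref{rec} involves the operators $\pi x^{j\theta}T$ with $j\ge2$, to which Lemma~\ref{raise} does not apply. We have no formula at those levels. Nor do we know whether \eqref{E1} and \eqref{E2} extend to Macdonald polynomials with $t\ne0$ for the exceptional root systems.

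\end{document}
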